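# The Marchenko parametrization without a lower bound, and sharp estimates for reflectionless potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marchenko, and Hur, McBride and Remling, parametrized the Schrödinger operators that are reflectionless on $(0,\infty)$ and bounded below. We remove the lower bound. The closure of all multisoliton potentials is homeomorphic to the space of measures with all exponential moments finite, and we determine which of these measures give reflectionless operators. We prove a sharp analytic continuation estimate that involves no spectral bound. In the semibounded case we find the best constant in the estimate for every derivative of the potential, and show that the single soliton is the only extremizer.

## 1. Introduction

### 1.1. Known results

A *potential* is a real function $V\in L^1_{\rm loc}(\mathbb R)$, and $H=-d^2/dx^2+V$. If $V$ is limit point at $\pm\infty$, its Weyl functions are $m_\pm(z)=\pm f_\pm'(0)/f_\pm(0)$, where $z\in\mathbb C^+$, $Hf_\pm=zf_\pm$, and $f_\pm$ is square integrable near $\pm\infty$.

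We call $V$ *reflectionless* if it is limit point at both ends and $m_+(E+i0)=-\overline{m_-(E+i0)}$ for almost every $E>0$. For $R>0$, let $\mathcal M_R$ be the set of reflectionless potentials with $H\ge -R^2$.

Write $\kappa=\sqrt{-z}$ with $\operatorname{Re}\kappa>0$. For a finite positive measure $\sigma$ on $\mathbb R$, put
$$m_\pm^\sigma(z)=-\kappa+\int\frac{d\sigma(t)}{\kappa\pm t}.$$

The main Schrödinger theorem of Hur, McBride and Remling [HMR, Theorem 4.1] builds on work of Lundina [L] and Marchenko [M1]. It says that the relation $m_\pm=m_\pm^\sigma$ is a bijection between $\mathcal M_R$ and the measures on $(-R,R)$ with
$$\int\frac{d\sigma(t)}{R^2-t^2}\le1. \tag{1}$$
Every $V\in\mathcal M_R$ is holomorphic in the strip of half-width $1/R$, and the proof gives
$$|V^{(n)}(x)|\le 2\,(n+1)!\,R^{n+2}. \tag{2}$$
The finitely supported measures correspond exactly to the classical *multisoliton* potentials, including $V=0$ [M1].

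Mykytyuk and Sushchyk [MS1, MS2] enlarged the strip to the optimal half-width $\pi/(2R)$, with
$$|V(x+iy)|\le 2R^2/\cos^2(Ry). \tag{3}$$
The constructions in [GKZ, Ko, HMM, Ry] also concern semibounded operators. Remling and Zeng [RZ] extend the parametrization to canonical systems and identify the Dirac operators among these. I know of no earlier classification of reflectionless Schrödinger operators without a lower bound.

### 1.2. New results

Let $\mathcal E$ be the set of positive measures with $\int e^{c|t|}\,d\sigma(t)<\infty$ for all $c>0$. Put
$$L_\sigma(x)=\int e^{-2xt}\,d\sigma(t),$$
and give $\mathcal E$ the topology of locally uniform convergence of $L_\sigma$ on $\mathbb R$. Let $\check\sigma$ be the image of $\sigma$ under $t\mapsto-t$. Let $\mathcal S$ be the closure in $L^1_{\rm loc}(\mathbb R)$ of *all* multisoliton potentials, with no restriction on their eigenvalues.

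**Theorem 1.** *The correspondence between finitely supported measures and multisolitons extends to a homeomorphism $\sigma\mapsto V_\sigma$ of $\mathcal E$ onto $\mathcal S$. For $x\in\mathbb R$ and $X>0$,*
$$0\le -V_\sigma(x)\le 2L_\sigma(x),\qquad \int_0^X L_\sigma\le Je^{2JX},\quad\text{where } J=\tfrac12\int_0^X|V_\sigma|. \tag{4}$$
*Every sequence in $\mathcal S$ that is bounded in $L^1_{\rm loc}$ has a subsequence converging in $C^\infty(\mathbb R)$.*

For $f\in L^2(0,\infty)$ with bounded support, define
$$Q_\sigma(f)=\int|f|^2+\iint f(x)\overline{f(x')}\left(\int_{|x-x'|/2}^{(x+x')/2}L_\sigma(\alpha)\,d\alpha\right)dx\,dx' .$$
Say that $\sigma$ satisfies **(D)** if $\inf\{Q_\sigma(f):\int_0^\infty xf(x)\,dx=1\}=0$.

**Theorem 2.**

*(a) A potential $V$ is reflectionless if and only if $V=V_\sigma$ for some $\sigma\in\mathcal E$ such that $\sigma$ and $\check\sigma$ satisfy (D). In that case $m_\pm=m_\pm^\sigma$. For any $\sigma\in\mathcal E$, (D) holds if and only if $V_\sigma$ is limit point at $+\infty$.*

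*(b) Let $\ell:[0,\infty)\to[1,\infty)$ be nondecreasing. If $\int_0^\infty dx/\ell(x)=\infty$, then every $\sigma\in\mathcal E$ with $L_\sigma(x)\le Ce^{x\ell(x)}$ for $x\ge0$ satisfies (D). If the integral converges, some even $\sigma\in\mathcal E$ obeys such a bound and fails (D).*

For example, let $d\sigma=e^{-|t|^p}dt$. For $p\ge2$ we obtain a reflectionless operator with spectrum $\mathbb R$. For $1<p<2$ we obtain a limit of multisolitons that is limit circle at both ends.

**Theorem 3.** *Let $V\in\mathcal S$; in particular, $V$ may be any reflectionless potential. Then $V$ extends holomorphically to $\Omega_V=\{x+iy: y^2|V(x)|<\pi^2/2\}$, and there*
$$|V(x+iy)|\le\frac{|V(x)|}{\cos^2\big(y\sqrt{|V(x)|/2}\big)}. \tag{5}$$

The soliton $-2R^2\operatorname{sech}^2(Rx)$ gives equality on the imaginary axis. Since $|V|\le2R^2$ on $\mathcal M_R$, estimate (5) contains (3). It improves both the domain and the bound wherever $|V(x)|<2R^2$.

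Put $s(x)=\operatorname{sech}^2x$ and $M_n=\max_{\mathbb R}|s^{(n)}|$.

**Theorem 4.** *Let $V\in\mathcal M_R$.*

*(a) There is a positive measure $\nu$ with $V(x)=-2R^2\int s(R(x-t))\,d\nu(t)$.*

*(b) For every $n\ge0$ and $x\in\mathbb R$,*
$$|V^{(n)}(x)|\le 2M_nR^{n+2}.$$
*The constant is best possible. If equality holds for some $n$ and $x$, then $V$ is a translate of $-2R^2\operatorname{sech}^2(Rx)$.*

For $n=2,4,6$, this replaces the factors $6,120,5040$ in (2) by $2,16,272$.

The new results are Theorems 1, 2, 3 and 4(b). I quote [MS1, MS2] from memory, and no proof below depends on them. I recall a representation like 4(a) being discussed in that work, so I claim no priority for 4(a).

## 2. Preliminaries

Let $\psi(x,z)$ solve $H\psi=z\psi$ with $\psi(0)=0$ and $\psi'(0)=1$, and let $\psi_0=\kappa^{-1}\sinh\kappa x$. For functions with bounded support in $[0,\infty)$, write
$$\tilde g(z)=\int g(x)\psi(x,z)\,dx,\qquad \hat f(z)=\int f(x)\psi_0(x,z)\,dx .$$
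We use the following standard facts; see [T, Chapter 9] and [M2, Chapter 1].

**(F1)** For $z\in\mathbb C^+$, the Weyl disk $D_X(z;V)$ consists of those $m$ for which the solution with $f(0)=1$, $f'(0)=m$ satisfies $\operatorname{Im}z\int_0^X|f|^2\le\operatorname{Im}m$. Its radius is $(2\operatorname{Im}z\int_0^X|\psi|^2)^{-1}$. In the limit point case the disks shrink to $m_+(z)$. Otherwise all solutions, for all $z\in\mathbb C$, lie in $L^2(0,\infty)$.

**(F2)** As $|z|\to\infty$, we have $\psi=\psi_0+O(|\kappa|^{-2}e^{x\operatorname{Re}\kappa})$ uniformly on $[0,X]$. Along nonreal rays, $m_+=-\kappa+o(1)$.

**(F3)** In the limit point case, let $\rho$ be the measure of the Herglotz function $m_+$. Then $g\mapsto\tilde g$ extends to a unitary map $L^2(0,\infty)\to L^2(\rho)$ that diagonalizes the Dirichlet operator.

**(F4)** If $V$ is continuous, then $\psi(x,z)=\psi_0(x,z)+\int_0^xT(x,t)\psi_0(t,z)\,dt$ with a continuous kernel $T$. Hence $\tilde g=\hat f$ defines a bijection $g\leftrightarrow f$ of $L^2(0,X)$.

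**(F5)** (Local Borg–Marchenko theorem [S, GS].) If the functions $m_+$ of two potentials differ by $O(e^{-2a\operatorname{Re}\kappa})$ along the ray $\arg z=3\pi/4$, then the potentials agree almost everywhere on $[0,a]$.

Say that $V$ *belongs to* $\sigma\in\mathcal E$ if
$$m_+^\sigma(z)\in D_X(z;V)\quad\text{and}\quad m_-^\sigma(z)\in D_X(z;V(-\,\cdot))\qquad(X>0,\ z\in\mathbb C^+).$$
If $V$ is limit point at both ends, this just says $m_\pm=m_\pm^\sigma$. Reflecting $V$ corresponds to replacing $\sigma$ by $\check\sigma$.

**Lemma 5.** *At most one potential belongs to a given $\sigma\in\mathcal E$, and a potential belongs to at most one $\sigma\in\mathcal E$.*

*Proof.* On the ray $\arg z=3\pi/4$, the radius of $D_X$ is $O(|\kappa|e^{-2X\operatorname{Re}\kappa})$, by (F1) and (F2).

Suppose $V_1$ and $V_2$ belong to $\sigma$. The Weyl function of $V_j1_{[0,X]}$ and the function $m_+^\sigma$ both lie in $D_X(z;V_j)$. So (F5) applies to the two truncated potentials for every $a<X$. Thus $V_1=V_2$ on $(0,\infty)$, and by reflection on $\mathbb R$.

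Suppose $V$ belongs to $\sigma$ and $\sigma'$. Then $m_+^\sigma-m_+^{\sigma'}$ decays faster than every power of $\kappa$ on the ray. Expanding in powers of $1/\kappa$ shows that $\sigma$ and $\sigma'$ have the same moments. The entire functions $L_\sigma$ and $L_{\sigma'}$ therefore coincide, and $\sigma=\sigma'$. ∎

## 3. Finitely supported measures

Let $\sigma=\sum_{j=1}^dc_j\delta_{t_j}$ with distinct $t_j$ and $c_j>0$; the case $\sigma=0$ is trivial. Put $A_0=\operatorname{diag}(t_j)$ and $v_0=(\sqrt{c_j})_j$. Solve
$$A'=vv^T,\qquad v'=-Av,\qquad A(0)=A_0,\quad v(0)=v_0, \tag{6}$$
and put $u=v^Tv$. This is a matrix form of the Riccati equation used in [M1, HMR]. An operator Riccati equation is also the tool of [MS2].

The matrix $A$ is real symmetric, and differentiation shows that $A^2+vv^T$ is constant. Write it as $K^2$ with $K\ge0$. It follows that the solution is global and bounded. Also $K>0$, since $A_0\xi=0$ and $v_0^T\xi=0$ force $\xi=0$.

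If $U'=AU$ and $U(0)=I$, then $U''=K^2U$ and $(U^Tv)'=0$. Hence
$$U(x)=\cosh xK+K^{-1}\sinh(xK)A_0,\qquad A=U'U^{-1},\qquad v=(U^T)^{-1}v_0. \tag{7}$$
So $A$ and $v$ extend meromorphically to $\mathbb C$, where they still satisfy (6).

**Lemma 6.** *The potential $V=-2u$ belongs to $\sigma$ and satisfies (4) and (5).*

*Proof. The Weyl functions.* Put $m(x)=-\kappa+v^T(\kappa+A)^{-1}v$. Then $m(0)=m_+^\sigma(z)$, and (6) gives $m'=V-z-m^2$. Since $\operatorname{Im}\kappa<0$, we have $\operatorname{Im}m(x)>0$. The solution $f=\exp\int_0^xm$ satisfies
$$\operatorname{Im}m(0)-\operatorname{Im}z\int_0^X|f|^2=|f(X)|^2\operatorname{Im}m(X)>0 .$$
Thus $m_+^\sigma\in D_X(z;V)$. The pair $(-A(-x),v(-x))$ solves (6) for $\check\sigma$, which gives the statement for $m_-^\sigma$. As $V$ is bounded, it is limit point, so it is the multisoliton with measure $\sigma$.

*Proof of (4).* Let $a(x,\alpha)=v(x)^Te^{-2\alpha A(x)}v(x)\ge0$. Then $a(x,0)=u(x)$ and $a(0,\alpha)=L_\sigma(\alpha)$. Duhamel's formula and (6) give
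$$\partial_xa=\partial_\alpha a-2\int_0^\alpha a(x,\beta)\,a(x,\alpha-\beta)\,d\beta . \tag{8}$$
This is Simon's equation [S] for the $A$-function $-2a$. By (8), $a(x,X-x)$ is nonincreasing on $[0,X]$, so $u(X)\le L_\sigma(X)$. Negative arguments follow by reflection.

Next fix $k>J=\int_0^Xu$, and let $\phi(x)=\int_0^{X-x}e^{-2k\alpha}a(x,\alpha)\,d\alpha$. Using (8) and integrating by parts,
$$\phi'\ge-u+2k\phi-2\phi^2,\qquad\phi(X)=0 .$$
On any interval $[x,X]$ where $\phi\le k$, we get $\phi'\ge-u$ and hence $\phi\le J<k$. By continuity, $\phi\le J$ on all of $[0,X]$. Thus $\int_0^XL_\sigma\le e^{2kX}\phi(0)\le Je^{2kX}$. Let $k\downarrow J$.

*Proof of (5).* Fix $x\in\mathbb R$ and put $\omega=\sqrt{u(x)}>0$. For $y\ge0$, up to the first pole of $(A,v)$ on the vertical line through $x$, define
$$b(y)=\int_0^y|v(x+it)|^2\,dt,$$
where $|\cdot|$ is the Hermitian norm. By (6), $\|A(x+iy)-A(x)\|\le b(y)$. Since $A(x)$ is Hermitian,
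$$b''=2\operatorname{Im}\big(\bar v^TA(x+iy)v\big)\le2bb' .$$
Therefore $b'\le\omega^2+b^2$. This gives $b\le\omega\tan\omega y$ and $b'\le\omega^2/\cos^2\omega y$ while $\omega y<\pi/2$. These bounds control both $A$ and $v$, so there is no pole in that range. Finally $|u(x+iy)|\le b'(y)$. Negative $y$ follows by conjugation. ∎

## 4. Proofs of Theorems 1 and 3

If a sequence $L_{\sigma_n}$ is locally bounded, then each exponential moment of $\sigma_n$ is bounded uniformly in $n$. By Helly's theorem, a subsequence converges weakly and in $\mathcal E$. In particular, convergence in $\mathcal E$ implies weak convergence.

Finitely supported measures are dense in $\mathcal E$. Indeed, restrict $\sigma$ to $[-n,n]$, round each point towards $0$ to the grid $n^{-1}\mathbb Z$, and multiply by $1-1/n$. The resulting measures $\sigma^{[n]}$ converge to $\sigma$.

**Claim.** *Suppose $\sigma_n\to\sigma$ in $\mathcal E$, and $V_n$ belongs to $\sigma_n$ and satisfies (4) and (5). Then $V_n$ converges in $C^\infty(\mathbb R)$ to a potential $V$ that belongs to $\sigma$ and satisfies (4) and (5). The convergence is locally uniform in $\Omega_V$.*

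By (4), the $V_n$ are locally uniformly bounded on $\mathbb R$. By (5), they are holomorphic and uniformly bounded in a complex neighbourhood of each compact interval. So every subsequence has a further subsequence converging in $C^\infty(\mathbb R)$.

The inequalities defining the Weyl disks pass to the limit, so each limit belongs to $\sigma$. By Lemma 5, the whole sequence converges to one potential $V$, and (4) passes to the limit.

Each compact subset of $\Omega_V$ lies in $\Omega_{V_n}$ for large $n$, and (5) bounds the $V_n$ uniformly there. Since $\Omega_V$ is connected, Vitali's theorem gives locally uniform convergence on $\Omega_V$, and (5) follows for $V$. This proves the claim.

Applied to $\sigma^{[n]}$, the claim and Lemma 6 give a potential $V_\sigma\in\mathcal S$ that belongs to $\sigma$ and satisfies (4) and (5). Applied again, the claim shows that $\sigma\mapsto V_\sigma$ is continuous from $\mathcal E$ to $C^\infty(\mathbb R)$. This map is injective by Lemma 5.

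Now suppose $V_{\sigma_n}$ is bounded in $L^1_{\rm loc}$. By (4) and its reflection, $L_{\sigma_n}$ is bounded in $L^1_{\rm loc}$. Convexity gives $L_{\sigma_n}(x)\le\frac12\int_{x-1}^{x+1}L_{\sigma_n}$, so the sequence is locally bounded. Hence a subsequence of $\sigma_n$ converges in $\mathcal E$, and the corresponding potentials converge in $C^\infty$.

This proves the compactness statement. It also shows that the image of $\mathcal E$ is closed in $L^1_{\rm loc}$, hence equal to $\mathcal S$, and that the inverse map is continuous. Theorem 1 follows, and so does Theorem 3 for all $V\in\mathcal S$. That reflectionless potentials lie in $\mathcal S$ is proved next. ∎

## 5. Proof of Theorem 2

### Step 1. The reflectionless potentials are the limit point members of $\mathcal S$

Let $V$ be reflectionless. The continuation lemma in the introduction of [HMR] needs no lower bound. It says that $m_+$ continues to a holomorphic map $M:\mathbb C\setminus(-\infty,0]\to\mathbb C^+$, with $M(z)=-\overline{m_-(\bar z)}$ on $\mathbb C^-$.

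Thus $F(\lambda)=M(-\lambda^2)$ is a Herglotz function. Extending it by $F(\bar\lambda)=\overline{F(\lambda)}$, we have $m_\pm(z)=\pm F(\mp\kappa)$. Let $\sigma$ be the locally finite measure representing $F$. By Stieltjes inversion, $\rho|_{(-\infty,0)}$ is the image of $2|t|\,d\sigma(t)|_{(-\infty,0)}$ under $t\mapsto-t^2$.

For $g=1_{[0,X]}$, (F2) gives $\tilde g(-t^2)\sim e^{|t|X}/(2t^2)$ as $t\to-\infty$. Since $\tilde g\in L^2(\rho)$,
$$\int_{t<-1}|t|^{-3}e^{2X|t|}\,d\sigma(t)<\infty\qquad\text{for every }X>0 .$$
The left half line gives the same conclusion for $t>1$. Hence $\sigma\in\mathcal E$.

We may now write $F(\lambda)=c_0+c_1\lambda+\int(t-\lambda)^{-1}d\sigma(t)$, and (F2) forces $c_0=0$, $c_1=1$. So $m_\pm=m_\pm^\sigma$, and $V=V_\sigma$ by Lemma 5.

Conversely, if $V_\sigma$ is limit point at both ends, then $m_\pm=m_\pm^\sigma$. Setting $\kappa=-i\sqrt E$ shows that $V_\sigma$ is reflectionless.

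### Step 2. Condition (D)

The form $Q_\sigma$ is the Gelfand–Levitan form of the problem. Its kernel also appears as a covariance in Ikeda and Taniguchi [IT].

The function $1/(\kappa+t)$ is the Weyl function of the free half line problem with boundary condition $\varphi'(0)=t\varphi(0)$, whose normalized solution is $\psi_0'+t\psi_0$. Its spectral measure is
$$d\rho^{(t)}=1_{E>0}\,\frac{\sqrt E\,dE}{\pi(E+t^2)}+1_{t<0}\,2|t|\,\delta_{-t^2}.$$
By Tonelli's theorem, the measure of $m_+^\sigma$ is
$$\rho_\sigma=1_{E>0}\,\pi^{-1}\sqrt E\,dE+\int\rho^{(t)}\,d\sigma(t). \tag{9}$$

Given $f$, put $\xi(x)=\int_x^\infty e^{-t(x'-x)}f(x')\,dx'$. Then $f=t\xi-\xi'$, so $\hat f=\int_0^\infty\xi\,(\psi_0'+t\psi_0)\,dx$. Parseval's identity for the free problem gives
$$\int|\hat f|^2d\rho^{(t)}=\int_0^\infty|\xi|^2=\iint f(x)\overline{f(x')}\int_{|x-x'|/2}^{(x+x')/2}e^{-2t\alpha}\,d\alpha\,dx\,dx' .$$
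Consequently
$$Q_\sigma(f)=\int|\hat f|^2\,d\rho_\sigma\ge\|f\|^2. \tag{10}$$

We claim that, for the potential $V_\sigma$ and all $z\in\mathbb C$,
$$\int_0^X|\psi(x,z)|^2dx=\sup_{0\ne f\in L^2(0,X)}\frac{|\hat f(z)|^2}{Q_\sigma(f)}. \tag{11}$$
The left side equals $\sup_g|\tilde g(z)|^2/\|g\|^2$. So for finitely supported $\sigma$, (11) follows from (F3), (F4) and (10). The general case follows by approximation: the solutions converge uniformly on $[0,X]$, and the forms converge in norm on $L^2(0,X)$ while staying at least $\|f\|^2$.

Taking $z=0$ in (11), we see that (D) holds if and only if $\psi(\cdot,0)\notin L^2(0,\infty)$. In the limit circle case this solution is square integrable. In the limit point case it is not, since $0$ would then be a Dirichlet eigenvalue, whereas $\rho_\sigma(\{0\})=0$ by (9). With Step 1, this proves (a).

### Step 3. The divergent case of (b)

We first show that for all $k,X>0$,
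$$\frac12\int_X^{2X}|V_\sigma|\le X\Big(\frac{\pi^2}{9X^2}+k^2+\frac14e^{-6kX}L_\sigma(6X)\Big). \tag{12}$$
By continuity we may assume that $\sigma$ is finitely supported. Let $g(x)=\sin(\pi x/(3X))\,1_{[0,3X]}(x)$, and choose $f\in L^2(0,3X)$ with $\hat f=\tilde g$. By (10), $\|f\|\le\|g\|$, so Cauchy–Schwarz gives
$$|\hat f(-t^2)|^2\le\|g\|^2\,\frac{e^{6|t|X}}{8|t|^3}.$$
By (F3) and (9),
$$\int\big((g')^2+V_\sigma g^2\big)=\int E|\hat f|^2d\rho_\sigma\ge-\|g\|^2\Big(k^2+\frac14\int_{t<-k}e^{6|t|X}d\sigma\Big).$$
The last integral is at most $e^{-6kX}L_\sigma(6X)$. Since $V_\sigma\le0$, $\|g\|^2=3X/2$, and $g^2\ge3/4$ on $[X,2X]$, inequality (12) follows.

Choose $k=\ell(6X)$. For $X\ge1$ we get $\int_X^{2X}|V_\sigma|\le C_1X\ell(6X)^2$.

We finish with a classical zero-counting argument. By Lyapunov's inequality [H, Chapter XI], consecutive zeros $a<b$ of a nontrivial real solution of $\varphi''=V_\sigma\varphi$ satisfy $(b-a)\int_a^b|V_\sigma|\ge4$. By Cauchy–Schwarz, such a solution has at most
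$$1+\frac12\Big(X\int_X^{2X}|V_\sigma|\Big)^{1/2}\le C_2X\ell(6X)$$
zeros in $[X,2X]$.

Take two real solutions with Wronskian $1$, and write $\varphi_1+i\varphi_2=re^{i\theta}$. Then $\theta'=r^{-2}$, so the zero count gives $\int_X^{2X}r^{-2}\le C_3X\ell(6X)$. By Cauchy–Schwarz again,
$$\int_X^{2X}r^2\ge\frac{X}{C_3\,\ell(6X)}\ge\frac1{6C_3}\int_{6X}^{12X}\frac{dx}{\ell(x)} .$$
Summing over $X=2^j$ shows that $r\notin L^2(0,\infty)$. So $V_\sigma$ is limit point at $+\infty$.

### Step 4. The convergent case of (b)

First let $d\sigma=\gamma(t)\,dt$ be an even measure in $\mathcal E$ with
$$\int_0^\infty\frac{t\,|\log\gamma(t)|}{1+t^4}\,dt<\infty. \tag{13}$$
We show that $V_\sigma$ is limit circle, following Krein's argument for indeterminate moment problems.

By (9), $\rho_\sigma\ge W(E)\,dE$, where $W(E)=\sqrt E/\pi$ for $E>0$ and $W(-t^2)=\gamma(t)$. By (13), $\log W$ is integrable for $dP=dE/(\pi(1+E^2))$.

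Each $\hat f$ is entire and satisfies $|\hat f(z)|\le Ce^{X\sqrt{|z|}}$ for some $C,X$. Its product with the outer function $\exp(-2X\sqrt{-iz})$ is therefore bounded on $\mathbb C^+$. Hence $\log|\hat f(i)|\le\int\log|\hat f|\,dP$. Jensen's inequality and (10) give
$$|\hat f(i)|^2\le e^{-\int\log W\,dP}\int|\hat f|^2W\,dP\le C'Q_\sigma(f),$$
with $C'$ independent of $f$. By (11), $\psi(\cdot,i)\in L^2(0,\infty)$, which is the limit circle case.

Now suppose $\int_0^\infty dx/\ell(x)<\infty$. Let $h(t)<\infty$ be the length of the interval $\{x\ge0:\ell(x)\le2|t|\}$, and put $\gamma(t)=\exp(-|t|-2|t|h(t))$. For $x\ge0$ we have $2|t|x\le x\ell(x)+2|t|h(t)$. Thus
$$\int e^{2|t|x}\gamma(t)\,dt\le2e^{x\ell(x)},$$
so $\sigma\in\mathcal E$ and the required bound holds. Finally, $\int_0^\infty h(t)t^{-2}dt=2\int_0^\infty dx/\ell(x)<\infty$, which gives (13). ∎

For the examples $e^{-|t|^p}dt$, use $L_\sigma(x)\le Ce^{x^2}$ when $p\ge2$, and (13) when $1<p<2$. When $p\ge2$ the spectrum is $\mathbb R$, because (9) has a positive density almost everywhere.

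## 6. Proof of Theorem 4

By scaling, assume $R=1$. Let $u=-V/2$, so that $0\le u\le1$ on $\mathbb R$. By Theorem 3, $\Phi(\zeta)=\int_0^\zeta u$ is holomorphic for $|\operatorname{Im}\zeta|<\pi/2$.

**Lemma 7.** *We have $u''\le4u-6u^2$ on $\mathbb R$, and $\operatorname{Im}\Phi(\zeta)\ge0$ for $0<\operatorname{Im}\zeta<\pi/2$.*

*Proof.* The measures $\sigma^{[n]}$ satisfy (1) strictly, and their potentials converge locally uniformly in the strip. So we may assume that $\sigma$ is finitely supported and $v_0^T(I-A_0^2)^{-1}v_0<1$. This means $0<K<I$.

By (6),
$$u''=4v^TA^2v-2u^2=4v^TK^2v-6u^2\le4u-6u^2 .$$

For the second claim, (6) and (7) give $\Phi=(\log\det U)'-\operatorname{tr}A_0$. Since $A_0^2\le K^2$, operator monotonicity of the square root gives $\pm A_0\le K$. Hence $B=\frac12(I+K^{-1/2}A_0K^{-1/2})$ satisfies $0\le B\le I$. By (7),
$$K^{1/2}U(\zeta)K^{-1/2}=e^{\zeta K}B+e^{-\zeta K}(I-B).$$
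Using $\det(I+XY)=\det(I+YX)$, we obtain $\det U=e^{-\zeta\operatorname{tr}K}\det G$, where
$$G=I-B+B^{1/2}e^{2\zeta K}B^{1/2}=\sum_je^{2\zeta k_j}B_j .$$
The last expression comes from the spectral decomposition of $K$. In it $0\le k_j<1$, $B_j\ge0$ and $\sum B_j=I$.

Fix $\zeta=x+iy$ with $0<y<\pi/2$. For $0<c<1$ put
$$G_c=\sum_{k_j>c}e^{2\zeta k_j}B_j,\qquad p_c(\omega)=\det(G-G_c+\omega G_c).$$
We locate the zeros of $p_c$ by the usual half-plane argument for determinantal polynomials (compare [BB]).

Let $\omega=|\omega|e^{-i\phi}\neq0$ with $0\le\phi<\pi$. The coefficient of $B_j$ in $G-G_c+\omega G_c$ has argument $2yk_j$ if $k_j\le c$, and $2yk_j-\phi$ if $k_j>c$. Any two of these numbers differ by less than $\pi$. Within each group this is clear. Across the groups it holds because $k_j>c\ge k_i$ implies $2y(k_j-k_i)-\phi\in(-\pi,\pi)$.

After a common rotation, all the coefficients therefore have positive real part. The rotated matrix has positive definite real part and is invertible. Thus $p_c(1)\ne0$, and every zero $\omega_l$ of $p_c$ has $\operatorname{Im}\omega_l\ge0$. It follows that
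$$\operatorname{Im}\operatorname{tr}(G^{-1}G_c)=\operatorname{Im}\frac{p_c'(1)}{p_c(1)}=\sum_l\frac{\operatorname{Im}\omega_l}{|1-\omega_l|^2}\ge0 .$$
Since $dG/d\zeta=2\int_0^1G_c\,dc$, we conclude that $\operatorname{Im}\Phi=\operatorname{Im}\operatorname{tr}(G^{-1}dG/d\zeta)\ge0$. ∎

**Proof of (a).** The map $\tanh$ takes the strip conformally onto $\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big)$, and takes its upper half onto $\mathbb C^+$. So $\Phi\circ\operatorname{artanh}$ has nonnegative imaginary part on $\mathbb C^+$, is real and analytic on $(-1,1)$, and vanishes at $0$. Its Herglotz representation can be written as
$$\Phi(\zeta)=\int_{[-1,1]}\frac{\tanh\zeta}{1+w\tanh\zeta}\,d\mu(w)$$
with a finite positive measure $\mu$. Differentiating gives $u(\zeta)=\int(\cosh\zeta+w\sinh\zeta)^{-2}d\mu(w)$.

Atoms at $\pm1$ would make $u$ unbounded on $\mathbb R$, so there are none. With $t=\operatorname{artanh}w$, we obtain
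$$u(\zeta)=\int_{(-1,1)}\frac{s(\zeta+t)}{s(t)}\,d\mu(w), \tag{14}$$
which is (a). ∎

Define polynomials $P_n$ by $s^{(n)}(t)=s(t)P_n(\tanh t)$. Equivalently, $P_0=1$ and $P_{n+1}=((1-w^2)P_n)'$. The next lemma is proved in Section 7.

**Lemma 8.** *For each $n\ge0$ there is $w_n\in[0,1)$ such that, with $q=1-w_n^2$,*
$$|P_n(w)|\le\frac{M_n}{q^2}\big(2q-(1-w^2)\big)\qquad(|w|\le1). \tag{15}$$
*For even $n$ one can take $w_n=0$. For odd $n$, $w_n>0$ and equality holds only at $\pm w_n$.*

**Proof of (b).** By translation invariance, take $x=0$. Let $u_0=u(0)$, which is the mass of $\mu$. By (14), $u^{(n)}(0)=\int P_n\,d\mu$. Since $P_2=4-6(1-w^2)$, the first part of Lemma 7 says
$$\int(1-w^2)\,d\mu\ge u_0^2. \tag{16}$$
Integrating (15) and using (16),
$$|u^{(n)}(0)|\le\frac{M_n}{q^2}(2qu_0-u_0^2)=M_n\Big(1-\big(1-u_0/q\big)^2\Big)\le M_n .$$

Equality forces $u_0=q$. For even $n$ we have $q=1$, and (16) then gives $\mu=\delta_0$. For odd $n$, equality forces $\mu$ to be concentrated on $\{\pm w_n\}$. As $P_n$ has opposite signs at these points, only one of them carries mass. In both cases (14) shows that $u$ is a translate of $s$.

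Finally, $-2s\in\mathcal M_1$ (it corresponds to $\sigma=\delta_0$), so the constant is attained. ∎

## 7. Proof of Lemma 8

The polynomial $P_n$ has degree $n$ and the parity of $n$. By Rolle's theorem it has $n$ simple zeros in $(-1,1)$. It suffices to consider $0\le w\le1$. We have
$$P_1=-2w,\qquad P_2=6w^2-2,\qquad P_3=8w(2-3w^2),$$
$$P_4=16-120w^2(1-w^2),\qquad P_5=-16w(17-60w^2+45w^4).$$

### 7.1. Two estimates for $n\ge6$

Let $x\ge0$, and put
$$N=n+2\ge8,\qquad \xi=2x/\pi,\qquad c_n=2(n+1)!\,(2/\pi)^N .$$
Differentiate the expansion $s(x)=-\sum_{k\text{ odd}}(x-i\pi k/2)^{-2}$ and pair $k$ with $-k$. This gives
$$|s^{(n)}(x)|=c_n\Big|\sum_{k=1,3,5,\dots}(k^2+\xi^2)^{-N/2}\,\chi\big(N\arctan(\xi/k)\big)\Big|, \tag{17}$$
where $\chi=\cos$ for even $n$ and $\chi=\sin$ for odd $n$. Define
$$S(x)=\sum_{k=1,3,5,\dots}(k^2+\xi^2)^{-N/2},\qquad \eta(x)=S(x)\cosh^2x .$$
Then $|P_n(\tanh x)|\le c_n\eta(x)$.

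**(i) The function $\eta$ is nonincreasing on $[0,3]$.** On this interval $\xi<2$, so
$$S(x)\le(1+\delta_N)(1+\xi^2)^{-N/2},\qquad \delta_N=\sum_{k=3,5,\dots}\Big(\frac5{k^2+4}\Big)^{N/2}\le\frac{0.2}{N}. \tag{18}$$
The last inequality holds because $\delta_8<0.025$ and $\delta_{N+1}\le\sqrt{5/13}\,\delta_N$. Keeping only the term $k=1$ in $-S'$,
$$-\frac{S'}S\ge\frac{Nx}{(1+\delta_N)(x^2+\pi^2/4)}\ge\frac{7.8\,x}{x^2+2.5}\ge2\min(x,1)\ge2\tanh x$$
for $0\le x\le3$. This proves (i).

**(ii) For $x\ge3$, we have $|P_n(\tanh x)|\le c_n/2$.** For $x>0$,
$$s(x)=4\sum_{j\ge1}(-1)^{j-1}je^{-2jx},\qquad \operatorname{csch}^2x=4\sum_{j\ge1}je^{-2jx}=\sum_{k\in\mathbb Z}(x-i\pi k)^{-2}.$$
Each function $e^{-2jx}\cosh^2x$ is decreasing. So for $x\ge3$,
$$|P_n(\tanh x)|\le\cosh^2(3)\,\big|(\operatorname{csch}^2)^{(n)}(3)\big|\le\frac{c_n}2\cosh^2(3)\sum_{k\in\mathbb Z}\Big(\frac{\pi^2}{36+4\pi^2k^2}\Big)^{4}.$$
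Here $\cosh^2(3)<102$ and the sum is less than $0.007$. This proves (ii).

### 7.2. Even $n$

We must show $|P_n|\le M_n(1+w^2)$, and we know $M_n\ge|P_n(0)|$. The case $n=0$ is trivial. For $n=2$, we have $|6w^2-2|\le2(1+w^2)$. For $n=4$, we have $-14\le P_4\le16$.

For $n\ge6$, (17) gives $|P_n(0)|=c_n\eta(0)\ge c_n$. Then (i) and (ii) give $|P_n|\le|P_n(0)|$ on $[0,1]$.

### 7.3. Odd $n$

Let $r$ be the first positive zero of $P_n$, with $r=1$ if $n=1$. Let $(1-w^2)|P_n(w)|$ attain its maximum $M_*$ over $[0,r]$ at $w_n\in(0,r)$. Put $q=1-w_n^2$ and
$$\Lambda(w)=M_*q^{-2}(2q-1+w^2).$$
We prove that $|P_n|\le\Lambda$ on $[0,1]$, with equality only at $w_n$. Since $(1-w^2)\Lambda\le M_*$, this also shows $M_*=M_n$, and the lemma follows.

*The interval $[0,r]$.* Write $|P_n|=Cw\prod_j(1-w^2/r_j^2)$, where the $r_j$ are the positive zeros. The critical point equation for $w_n$ is
$$\frac{2w_n^2}{1-w_n^2}=1-\sum_j\frac{2w_n^2}{r_j^2-w_n^2}\le1 .$$
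Hence $q\ge2/3$, and so $2q-1>0$.

As functions of $\log w$, $\log|P_n|$ is concave and $\log\Lambda$ is strictly convex. At $w_n$, both $|P_n|$ and $\Lambda$ have value $M_*/q$ and logarithmic derivative $2w_n/q$. So $|P_n|<\Lambda$ on $[0,r]\setminus\{w_n\}$. This settles $n=1$.

*The interval $[r,1]$.* Here $\Lambda\ge\Lambda(w_n)>M_*$.

For $n=3$, evaluation at $w=0.4$ gives $M_*>4$. On $[r,1]$,
$$|P_3|=8w(3w^2-2)\le8w^2<2M_*w^2/q=w^2\Lambda(1)\le\Lambda(w).$$

For $n=5$, evaluation at $w=0.3<r$ gives $M_*>52$. On $[r,1]$ we have $-3\le17-60w^2+45w^4\le2$, so $|P_5|\le48<M_*$.

For $n\ge7$ we have $N\ge9$. Let $\phi=\pi/(2N)$ and $x_1=\frac\pi2\tan2\phi$. For $0<x\le x_1$, all terms in (17) are nonnegative and their sum is positive. Hence $\tanh x_1<r$. Evaluating (17) at $\xi=\tan\phi$ gives
$$M_*\ge c_n\cos^N\phi\ge c_n\Big(1-\frac{\pi^2}{8N}\Big)>\frac{c_n}2 .$$

By convexity of $\tan$, we have $x_1\le\frac9N\cdot\frac\pi2\tan\frac\pi9<5.15/N$, so $x_1^2\le3/N$. Now use (18) together with $\cosh^2x\le e^{x^2}$, $\cos2\phi\le\cos^4\phi$ and $\cos\phi\le e^{-\phi^2/2}$. We get
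$$\eta(x_1)\le e^{x_1^2+\delta_N}\cos^N2\phi\le\cos^N\phi\,\exp\Big(\frac{3+0.2-3\pi^2/8}{N}\Big)<\cos^N\phi .$$
By (i) and (ii), $|P_n|\le c_n\max\{\eta(x_1),\tfrac12\}<M_*$ on $[r,1]$. This completes the proof. ∎
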